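\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\arena}{\mathcal{A}}
\newcommand{\aut}{\mathfrak{U}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\res}{\mathsf{restart}}
\newcommand{\adv}{\mathsf{advance}}
\newcommand{\tick}{\mathsf{tick}}

\title{How Far to Count:\\ Optimal Score Bounds for Safraless Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Safraless synthesis replaces a universal co-B\"uchi or parity specification by
the safety condition that no run accumulates more than $K$ rejecting visits. We
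determine how large $K$ has to be for this method to be complete. For $n$ states
and $h\le n/\log n$ odd priorities the optimal value is $(\Theta(nh))^n$, and it
is $2^{\Theta(n\log n)}$ for every number of priorities. In the co-B\"uchi case
it lies between $(n-3)!$ and $5\cdot 9^n\cdot n!$. The previous upper bounds were
of order $(n!)^2$ for co-B\"uchi and $2^{O(nh\log n)}$ for parity automata. We
also determine, up to exponential factors, the number of ranks needed in the
procedure of Kupferman and Vardi.
\end{abstract}

\section{Introduction}

Reactive synthesis asks for a system that satisfies a specification against every
environment. Safraless procedures solve this problem without determinizing
automata on infinite words. They start from a universal co-B\"uchi automaton,
which requires every run to visit rejecting states finitely often, and replace
``finitely often'' by a bounded requirement. Kupferman and Vardi bound the ranks
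in the run graph~\cite{KV05}. Schewe and Finkbeiner~\cite{SF07} and Filiot, Jin,
and Raskin~\cite{FJR09} bound the number of rejecting visits by some $K$, which
yields a safety game. This approach underlies bounded synthesis and the
antichain-based tools, see, e.g.,~\cite{CP23}. It is sound for every $K$ and
complete if $K$ is large enough. We are interested in the least such $K$.

The known completeness proofs all have two steps. First, determinization shows
that a realizable specification with $n$ states has an implementation of bounded
size. Second, the product of a correct implementation with the automaton has no
cycle through a rejecting state, so the size of the product bounds $K$. This gives
$K=2n(n^{2n+2}+1)$ in~\cite{FJR09}, and a bound of order $(n!)^2$, up to
polynomial factors, with the best determinization
procedures~\cite{Pit07,Sch09,SF07}. For parity automata with $h$ odd priorities it
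gives $2^{O(nh\log n)}$, which can be as large as $2^{O(n^2\log n)}$. Better
determinization cannot help, since the constructions are optimal up to a small
constant~\cite{SV14}. In the other direction, Kupferman and Piterman proved
super-exponential lower bounds on witnesses for the nonemptiness of universal
co-B\"uchi automata~\cite{KP09}. These bounds measure the witness, and they do not
match the upper bounds on $K$. To our knowledge, the optimal $K$ has not been
determined for either kind of automaton.

We determine it up to exponential factors. Let $K(n,h)$ be the least bound that is
complete for all universal parity automata with $n$ states and $h$ odd priorities.
Our main result is
\[
(n-2h-1)!\cdot h^{\,n-2h-2}\;\le\;K(n,h)\;\le\;n!\cdot(700h)^{n+h}
\qquad\text{for } n\ge 2h+3 .
\]
Hence $K(n,h)=(\Theta(nh))^n$ for $h\le n/\log n$. For co-B\"uchi automata the
previous bound drops to its square root, up to exponential factors. For parity
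automata the exponent drops from $O(nh\log n)$ to $O(n\log n)$, whatever the
number of priorities is.

The upper bound separates the counters of a strategy from its memory. Such a
separation is known for Muller games: Fearnley and Zimmermann showed that the
winner can bound McNaughton's scores~\cite{McN00} of her opponent by two, although
her memory may be of factorial size~\cite{FZ12}. Our proof uses two standard tools,
the nested history trees of Schewe and Varghese~\cite{SV14} and rankings for
Streett games in the style of Piterman and Pnueli~\cite{PP06}. The memory of the
resulting strategy is a tree together with a list of its nodes ordered by age, and
the list is what makes the memory large. The new ingredient is a pigeonhole
argument that ignores most of this list. To bound the counters of a run, it
suffices to know the list positions of the nodes on one branch of the tree.

The lower bound forces the system through all permutations of almost all states.
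In this respect it resembles the bounds on witnesses~\cite{KP09}, and it uses large
alphabets as in Yan's work on complementation~\cite{Yan08}. On top of the
permutations, every state carries one digit of a base-$h$ counter. Finally, we
transfer our results to the ranks of Kupferman and Vardi and to alternating parity
tree automata.

\section{Definitions}

Logarithms are to base two. An \emph{arena} $\arena=(V,V_0,V_1,E,v_0)$ over a
finite alphabet $\Sigma$ has a finite set $V$ of vertices, partitioned into the
vertices $V_0$ of Player~0 (she) and $V_1$ of Player~1 (he), an initial vertex
$v_0$, and edges $E\subseteq V\times(\Sigma\cup\{\tau\})\times V$. Edges labeled by
$\tau$ are \emph{silent}. Every vertex has an outgoing edge, and no cycle is
entirely silent. The \emph{size} $|\arena|$ is the number of vertices that are
entered by a non-silent edge. A \emph{play} is an infinite path from $v_0$. The
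\emph{trace} of a path is its sequence of letters from $\Sigma$. A \emph{strategy}
for Player~$i$ assigns an outgoing edge to every finite path from $v_0$ that ends in
$V_i$. It is \emph{finite-state} if it is computed by a finite automaton reading
the path.

A \emph{universal parity automaton} $\aut=(Q,\Sigma,Q_0,\Delta)$ has $n\ge 1$
states $Q$, initial states $Q_0$, and transitions
$\Delta\subseteq Q\times\Sigma\times\{0,\dots,2h\}\times Q$, where $h\ge 1$. The
third component of a transition is its \emph{priority}. A \emph{run} on a finite or
infinite word is a sequence of consecutive transitions that starts in $Q_0$ and
reads the word. An infinite run is \emph{rejecting} if the least priority occurring
infinitely often is odd. An infinite word is \emph{accepted} if it has no rejecting
run. The automaton is \emph{state-based} if the priority of a transition depends
only on its target, and we then speak of the priority of a state. It is a
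\emph{co-B\"uchi automaton} if $h=1$ and priority $0$ does not occur. States of
priority $1$ are then called rejecting. Our upper bounds hold for all automata, and
our lower bounds use state-based ones.

In the \emph{game} $\game=(\arena,\aut)$, a strategy for Player~0 is
\emph{winning} if the trace of every consistent play is accepted. In a
\emph{synthesis game} we have $\Sigma=\mathit{Out}\times\mathit{In}$. In every
round Player~0 picks an output $o$ by a silent edge, and then Player~1 picks an
input $i$ by an edge with label $(o,i)$ that returns to $v_0$. This arena has size
one, independently of the alphabet. The same is true if Player~1 moves first.

\section{Scores and History Trees}

In this section, we define the counters to be bounded and the trees that track the
runs of the automaton. The counters are the ones used by Bernet, Janin, and
Walukiewicz for parity games~\cite{BJW02}.

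\begin{definition}
Let $\rho$ be a finite run and let $c$ be odd. The \emph{score} $\Sc_c(\rho)$ is
the number of transitions of priority $c$ in the longest suffix of $\rho$ that has
no priority smaller than $c$. A strategy for Player~0 is \emph{$K$-bounded} if
$\Sc_c(\rho)\le K$ for every odd $c$ and every run $\rho$ on the trace of a finite
path consistent with the strategy.
\end{definition}

For example, a run with priorities $3,3,2,3,1,4,3,3$ has $\Sc_1=1$ and $\Sc_3=2$.
In a co-B\"uchi automaton, $\Sc_1$ counts the rejecting visits. Along a rejecting
run some score is unbounded, so every $K$-bounded strategy is winning. We write
$K(n,h)$ for the least $K$ such that Player~0 has a $K$-bounded strategy in every
synthesis game that she wins and whose automaton is state-based with $n$ states and
priorities in $\{0,\dots,2h\}$.

The following trees are a variant of the nested history trees of~\cite{SV14}, which
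in turn go back to Safra~\cite{Saf88}. We give all details, since we need more
information about them than the language they recognize.

Nodes are \emph{names}, i.e., finite words over $\{1,2,\dots\}\cup\{\infty\}$. They
are ordered lexicographically from left to right, with $\infty$ as the largest
symbol. The root $\varepsilon$ has \emph{level} $0$. If $\alpha$ has even level $c$
and $i$ is finite, then $\alpha i$ has level $c+1$. If $\alpha$ has odd level $c$,
then $\alpha i$ has level $c$ for finite $i$, and $\alpha\infty$ has level $c+1$. A
node is called even or odd according to its level.

\begin{definition}
A \emph{history tree} $T$ is a finite, possibly empty, prefix-closed set of names
such that
\begin{itemize}
\item an even node $\alpha$ of level less than $2h$ has children
$\alpha1,\dots,\alpha k$ for some $k\ge1$,
\item an odd node $\alpha$ has children $\alpha1,\dots,\alpha k$ and
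$\alpha\infty$ for some $k\ge0$, and
\item the nodes of level $2h$ are leaves, labeled by non-empty and pairwise disjoint
sets of states.
\end{itemize}
We write $T(\alpha)$ for the set of states in the leaves at or below $\alpha$.
\end{definition}

Every branch contains every level, and it contains every even level exactly once.
The \emph{chain} below a node is the path that continues with $1$ at even nodes and
with $\infty$ at odd nodes until it reaches level $2h$. The initial tree is the
chain below the root with leaf label $Q_0$; it is empty if $Q_0$ is. A tree is
updated with a letter $a$ in five steps.
\begin{description}
\item[Grow.] Every inner node $\gamma$ of the old tree receives a new child
$\gamma(k+1)$, where $k$ is its number of children with finite index, and a chain
below this child. The leaf of the chain is called $\new(\gamma)$. For an old leaf
$\gamma$ we put $\new(\gamma)=\gamma$.
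\item[Move.] For every transition $(q,a,c,q')$ with $q$ in some leaf, let $\gamma$
be the lowest node of level $c$ on the branch of that leaf. The transition
\emph{proposes} the leaf $\new(\gamma)$ for $q'$. The old labels are erased, and
every state with a proposal is put into the leftmost leaf proposed for it.
\item[Prune.] All nodes with no state at or below them are deleted.
\item[Collapse.] A remaining odd node $\alpha$ is \emph{complete} if $\alpha\infty$
was deleted. Every complete node without a complete proper ancestor is
\emph{collapsed}: its proper descendants are deleted and replaced by a fresh chain,
whose leaf receives all their states.
\item[Rename.] Gaps among the finite indices of siblings are closed, preserving
their order.
\end{description}
The result is a history tree. After reading a word, the tree contains exactly the
states reached by runs on this word. A node of the old tree is \emph{kept} by the
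update if it is neither deleted nor renamed. It \emph{flashes} if it is kept and
collapsed. All proper ancestors of a kept node are kept and do not flash.

\begin{example}
Let $h=1$ and let the tree consist of $\varepsilon$, $1$, and the leaf $1\infty$
with label $\{q\}$. Suppose that the only transition is a self-loop on $q$. If its
priority is $2$, then node $1$ is kept and does not flash. If it is $1$, then $q$
moves to $11\infty$ and node $1$ flashes. If it is $0$, then $q$ moves to
$2\infty$, node $1$ is deleted, and node $2$ takes its name. In all three cases the
new tree equals the old one.
\end{example}

\begin{lemma}\label{lem:sound}
If some odd node is kept by almost all updates along an infinite word and flashes
infinitely often, then the word has a rejecting run.
\end{lemma}

\begin{proof}
Let $\alpha$ be the node, let $c$ be its level, and let $T_0,T_1,\dots$ be the
trees. For every state $q'$ in $T_{t+1}$, fix a transition that proposed the leaf
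into which $q'$ was moved. We call its source the predecessor of $q'$. Suppose that
$\alpha$ is kept from time $t_0$ on, and let $t\ge t_0$ and $q'\in T_{t+1}(\alpha)$.
Then $q'$ was moved to $\new(\gamma)$ for an old node $\gamma$ at or below $\alpha$.
So its predecessor is in $T_t(\alpha)$ and the transition has priority at least
$c$. If the priority is not $c$, then $\gamma\neq\alpha$, and $q'$ was moved below
the same child of $\alpha$ that held its predecessor.

Consider two consecutive flashes, leading to $T_{s}$ and $T_{s'}$ with $t_0<s<s'$.
Follow the predecessors from a state of $T_{s'}(\alpha)$ back to time $s$. The
state was not moved below $\alpha\infty$, since $\alpha$ flashes. If no transition
on the way had priority $c$, then the predecessor at time $t$ would be outside
$T_t(\alpha\infty)$ for $t=s'-1,\dots,s$. This contradicts
$T_s(\alpha\infty)=T_s(\alpha)$.

By K\H{o}nig's lemma there is an infinite sequence of states $q_t\in T_t(\alpha)$,
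$t\ge t_0$, each of which is the predecessor of the next. It extends a run to
$q_{t_0}$, it has no priority below $c$, and it has priority $c$ infinitely often.
\end{proof}

\section{Bounding the Scores}

In this section, we show that Player~0 can keep all scores small whenever she wins.

\begin{theorem}\label{thm:upper}
Let Player~0 have a winning strategy in $\game=(\arena,\aut)$.
\begin{enumerate}
\item She has a finite-state $K$-bounded strategy for
$K=|\arena|\cdot n!\cdot(700h)^{n+h}$.
\item If $\aut$ is a co-B\"uchi automaton, then she has one for
$K=|\arena|\cdot5\cdot9^n\cdot n!$.
\end{enumerate}
\end{theorem}

We prove the theorem in three lemmata. The first yields the strategy, the second
shows that a certain piece of information does not repeat while a score grows, and
the third counts the values of this information.

Consider the product of $\arena$ with the history trees. Its \emph{positions} are
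the pairs $x=(v,T)$, and there are finitely many. A non-silent edge updates the
tree. A silent edge leaves it unchanged, keeps all its nodes, and flashes none.
Consider the following Streett condition on plays of the product:
\begin{quote}
(S)\quad No odd name is kept by almost all edges and flashed by infinitely many.
\end{quote}
Let $W$ be the set of positions from which Player~0 can enforce (S). By
Lemma~\ref{lem:sound}, the initial position is in $W$.

A \emph{list} is a finite sequence of distinct odd names. For every non-empty list
$\ell$ we are going to define a function $\rk_\ell\colon W\to\mathbb{N}$. For
$\ell=\alpha_1\cdots\alpha_k$ we put
\[
\sig_\ell(x)=\bigl(\rk_{\alpha_1}(x),\rk_{\alpha_1\alpha_2}(x),\dots,
\rk_{\alpha_1\cdots\alpha_k}(x)\bigr),
\]
and we compare these tuples lexicographically. An edge from $x\in W$ to $x'$ is
\emph{$\ell$-good} if $x'\in W$ and the following holds for every non-empty prefix
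$\ell'$ of $\ell$ whose names are all kept by the edge: we have
$\sig_{\ell'}(x')\le\sig_{\ell'}(x)$, and the inequality is strict if the edge
flashes the last name of $\ell'$.

The next lemma is a form of the rankings for Streett games~\cite{PP06,HJP26}. Its
proof follows the usual decomposition of winning regions~\cite{Zie98}.

\begin{lemma}\label{lem:sig}
The functions $\rk_\ell$ can be chosen such that, for every list $\ell$, every
position of Player~0 in $W$ has an $\ell$-good outgoing edge, and every position of
Player~1 in $W$ has only $\ell$-good outgoing edges.
\end{lemma}

\begin{proof}
Call an edge \emph{$\ell$-steady} if it is $\ell$-good, keeps all names of $\ell$,
and does not change $\sig_\ell$. We define the functions by induction on the length
of $\ell$ and prove the following statement, which implies the lemma.
\begin{quote}
$P(\ell)$: From every $x\in W$, Player~0 has a strategy such that in every
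consistent play either all edges are $\ell$-steady and (S) holds, or the first edge
that is not $\ell$-steady is $\ell$-good.
\end{quote}
For the empty list, all edges inside $W$ are steady. A strategy that enforces (S)
stays in $W$, because (S) does not depend on finite prefixes.

Assume $P(\ell)$ and let $\alpha$ be a name not in $\ell$. Call an edge
\emph{internal} if it is $\ell$-steady and keeps $\alpha$. For $Z\subseteq W$, define
a game $H(Z)$ that starts in $W$ and stops at the first edge that is not internal,
or flashes $\alpha$, or leads into $Z$. If this edge is not internal, Player~0 wins
if and only if it is $\ell$-good. If it is internal, she wins if and only if it leads
into $Z$. A play that never stops is decided by (S). The game is
determined~\cite{Mar75}. Her winning region $F(Z)\subseteq W$ is monotone in $Z$. So
the sets $Z_0=\emptyset$ and $Z_{i+1}=F(Z_i)$ increase to a fixed point $Z$.

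We claim $Z=W$. Otherwise let $x\in W\setminus Z$, and let Player~0 use her strategy
from $P(\ell)$. Player~1 uses a winning strategy for $H(Z)$. Whenever an internal
edge stops this game, the edge flashes $\alpha$ and leads into $W\setminus Z$, and
he starts a winning strategy afresh. If the resulting play has an edge that is not
internal, then the first such edge is not $\ell$-good, and all earlier edges are
$\ell$-steady. This contradicts $P(\ell)$. Thus all edges are $\ell$-steady and keep
$\alpha$. Either $\alpha$ flashes infinitely often, or a suffix is an infinite play
of $H(Z)$ won by Player~1. In both cases (S) fails, again contradicting $P(\ell)$.

Let $\rk_{\ell\alpha}(x)$ be the number $i$ with $x\in Z_{i+1}\setminus Z_i$. From
such an $x$, Player~0 uses a winning strategy for $H(Z_i)$. Until the play stops,
its positions are in $Z_{i+1}\setminus Z_i$, and its edges are internal and do not
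flash $\alpha$. So they are $\ell\alpha$-steady, and (S) holds if the play never
stops. Suppose it stops with an edge $e$. If $e$ is internal, it leads into $Z_i$,
so it decreases $\sig_{\ell\alpha}$. If $e$ is not internal, then it is $\ell$-good,
and it decreases $\sig_\ell$ in case it keeps all names of $\ell\alpha$. Either way
$e$ is $\ell\alpha$-good and not $\ell\alpha$-steady. This proves $P(\ell\alpha)$.
\end{proof}

Now we define the strategy $\sigma$. Its memory holds the current tree $T$ and a
list $L$ of all odd nodes of $T$, initially in order of depth. After an edge, the new
list consists of the kept names in their old order, followed by the other odd nodes
of the new tree in order of depth. Ancestors always precede their descendants in
$L$, as the ancestors of a kept node are kept. At her positions, Player~0 takes an
$L$-good edge. By Lemma~\ref{lem:sig}, every play consistent with $\sigma$ stays in
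$W$, and each of its edges is good for the current list.

Fix a finite path consistent with $\sigma$, a run on its trace, and an odd priority
$c$. Let $x_t=(v_t,T_t)$, $L_t$, and $q_t$ be the position, the list, and the state
of the run after $t$ edges. Let $\beta_t$ be the node of level $c+1$ on the branch of
$T_t$ that holds $q_t$. Its name ends with $\infty$. Let $J_t$ be the set of indices
at which the odd ancestors of $\beta_t$ occur in $L_t$. The \emph{type} at time $t$
is $(T_t,\beta_t,J_t)$. It determines the index of each of these ancestors, but says
nothing else about $L_t$.

\begin{lemma}\label{lem:types}
Let $s<s'$. Suppose that between the times $s$ and $s'$ the run takes a transition
of priority $c$ and none of smaller priority. Then $v_s\neq v_{s'}$ or the types at
$s$ and $s'$ differ.
\end{lemma}

\begin{proof}
Suppose that vertices and types coincide, and let $\beta=\beta_s=\beta_{s'}$. Call a
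prefix $\alpha$ of $\beta$ \emph{stable} if it is a prefix of $\beta_t$ for all
$t\in[s,s']$, is kept by all edges between $s$ and $s'$, and is flashed by none of
them. The root is stable, since the run keeps the tree non-empty. We show by
induction that all prefixes of $\beta$ are stable.

Let $\alpha$ be a stable proper prefix of $\beta$. Its level is at most $c$, so it is
a proper prefix of every $\beta_t$. Let $i_t$ be the symbol that follows $\alpha$ in
$\beta_t$. We claim that $i_{t+1}\le i_t$, and that $\alpha i_t$ is kept if equality
holds. This is clear for a silent edge. Otherwise the run takes a transition of
priority at least $c$, which proposes $\new(\gamma)$ for $q_{t+1}$. Here $\gamma$ is
the parent of $\beta_t$ if the priority is $c$, and $\gamma$ is at or below $\beta_t$
if it is larger. So one of two cases applies.
\begin{enumerate}
\item[(i)] The node $\gamma$ is at or below $\alpha i_t$, and so is the proposed
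leaf.
\item[(ii)] We have $\gamma=\alpha$ and $i_t=\infty$, and the proposed leaf is below
a child of $\alpha$ with finite index.
\end{enumerate}
The state $q_{t+1}$ is moved to the proposed leaf or to the left of it. It is moved
below $\alpha$, because $\alpha$ is kept and $q_{t+1}\in T_{t+1}(\alpha)$. Thus it is
moved to a leaf at or below a child $\alpha i'$ with $i'\le i_t$, and $i'<i_t$ in
case~(ii). This child is not pruned. It is not deleted by a collapse either, since
$\alpha$ is kept and does not flash. Renaming turns it into $\alpha i_{t+1}$ with
$i_{t+1}\le i'$. If $i_{t+1}=i_t$, then it is the old node $\alpha i_t$ and retains
its name. This proves the claim.

As $i_s=i_{s'}$, all $i_t$ equal one symbol $i$, and $\alpha i$ is kept throughout.
If $\alpha i$ is even, it cannot flash and is therefore stable. Let it be odd. The
index of a kept name in the list never increases, and the index of $\alpha i$ is the
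same at $s$ and $s'$. So it is constant, and every edge between $s$ and $s'$ keeps
all names in front of $\alpha i$. Hence the prefix $\ell$ of $L_t$ that ends with
$\alpha i$ is the same for all $t\in[s,s']$. All these edges are $\ell$-good. So
$\sig_\ell(x_t)$ never increases, and it decreases whenever $\alpha i$ flashes. Since
$x_s=x_{s'}$, there is no flash, and $\alpha i$ is stable.

Finally, let $\alpha$ be the parent of $\beta$. We have shown $i_t=\infty$ for all
$t\in[s,s']$. But case~(ii) applies to the transition of priority $c$, which gives
$i_{t+1}<\infty$. This is a contradiction.
\end{proof}

It remains to count the types. A history tree with $r$ leaves has at most $rh$ odd
nodes: every odd node $\alpha$ has its own child $\alpha\infty$, and there are at
most $r$ nodes on each even level.

\begin{lemma}\label{lem:count}
There are at most $n!\cdot(700h)^{n+h}$ types. For a co-B\"uchi automaton, at most
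$5\cdot9^n\cdot n!$ types occur.
\end{lemma}

\begin{proof}
Let $(T,\beta,J)$ be a type. Suppressing the nodes of $T$ with exactly one child
yields an ordered tree $T^\circ$ with at most $2n-1$ nodes. The level increases by
one at every suppressed node. So $T$ is determined by $T^\circ$, the levels of its at
most $n-1$ branching nodes, and the leaf labels. We describe the type by the
following choices.
\begin{itemize}
\item The tree $T^\circ$ and a leaf $\lambda$ at or below $\beta$: at most
$16^n\cdot2^n$ choices. Let $b$ be the number of branching nodes above $\lambda$.
\item The leaf labels, given by an ordering of $Q$ and a set of cut points: at most
$n!\cdot2^n$ choices.
\item The levels of the $b$ branching nodes above $\lambda$. They form a
non-decreasing sequence over $\{0,\dots,2h-1\}$: at most $2^{n+2h}$ choices.
\item The levels of the other branching nodes: at most $(2h)^{n-1-b}$ choices.
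\item The level of $\beta$, which together with $\lambda$ determines $\beta$: at most
$h$ choices.
\item The set $J$. At most $h$ odd ancestors of $\beta$ are followed by $\infty$ in
$\beta$. Every other odd ancestor is branching. So $k=|J|$ is determined by $\beta$
and is at most $b+h$, which leaves at most
$\binom{nh}{k}\le h^k n^k/k!\le e^nh^{b+h}$ choices.
\end{itemize}
The powers $h^{-b}$ and $h^{b}$ cancel. The product is at most
$n!\cdot(256e)^n\cdot4^h\cdot h^{n+h}\le n!\cdot(700h)^{n+h}$.

In the co-B\"uchi case $\new(\varepsilon)$ is never proposed, so the root has a
single child. The odd nodes form an ordered tree with some number $r\ge1$ of nodes,
each of which has one leaf attached. There are $\binom{2r-2}{r-1}\le4^{r-1}$ choices
for this tree together with $\beta$, and at most $2^r$ for $J$. The number of
sequences of $r$ non-empty disjoint subsets of $Q$ is $n!$ times the coefficient of
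$z^n$ in $e^z(e^z-1)^r$. Evaluating at $z=1/9$ bounds it by
$n!\cdot9^n e^{1/9}(e^{1/9}-1)^r$. Since $8(e^{1/9}-1)<0.941$, the number of types is
at most
\[
n!\cdot9^n\cdot\frac{e^{1/9}}{4}\sum_{r\ge1}0.941^{\,r}\;<\;5\cdot9^n\cdot n!\,.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let a run on the trace of a path consistent with $\sigma$ have score $k$ for the
priority $c$. Consider the $k$ times immediately after the counted transitions. At
each of them the current vertex was entered by a non-silent edge. By
Lemma~\ref{lem:types}, the pairs of vertex and type at these times are pairwise
distinct. So $k$ is at most $|\arena|$ times the number of types, and
Lemma~\ref{lem:count} applies.
\end{proof}

\section{Forcing High Scores}

In this section, we show that Theorem~\ref{thm:upper} is close to optimal, already
for arenas of size one.

\begin{theorem}\label{thm:lower}
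Let $h\ge1$ and $n\ge2h+3$. There is a state-based automaton with $n$ states and
priorities in $\{1,\dots,2h\}$ such that Player~0 wins its synthesis game, but has no
$K$-bounded strategy for $K<(n-2h-1)!\cdot h^{\,n-2h-2}$.
\end{theorem}

The automaton moves tokens $1,\dots,m$ between its states, where $m=n-2h\ge3$.
Player~0 has to announce where the tokens are, and how often certain commands have
been given. Player~1 uses the announcements to run a counter. He can reset a part of
this counter whenever she tries to skip ahead.

The states are $s_1,\dots,s_m$ of priority $2h$, a state $p_c$ of priority $c$ for
every $c\in\{1,\dots,2h-1\}$, and a sink $\bot$ of priority $1$. A \emph{placement}
is one of the following injections from tokens to states.
\begin{itemize}
\item The \emph{counting placements} map $m$ to $p_1$ and map $\{1,\dots,m-1\}$ onto
$\{s_1,\dots,s_{m-1}\}$. We enumerate them as $f_1,\dots,f_M$, where $M=(m-1)!$.
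\item For $1\le i\le m-2$ and $0\le j\le h-1$, the placement $f^{\,\mathrm{res}}_{i,j}$
maps $i+1$ to $p_1$. If $j\ge1$, it maps $i$ to $p_{2(h-j)+1}$. It maps every other
token $x$ to $s_x$.
\item For $1\le i\le m-2$ and $0\le j\le h-2$, the placement $f^{\,\mathrm{adv}}_{i,j}$
maps $i$ to $p_{2(h-j)-2}$ and every other token $x$ to $s_x$.
\end{itemize}
Two distinct placements have the same image only if both are counting placements.

An output is a tuple $(g,j_1,\dots,j_{m-2})$ with a placement $g$ and numbers
$j_i\in\{0,\dots,h-1\}$. The inputs are the \emph{commands} $\res_i$ for
$1\le i\le m-1$, $\adv_i$ for $1\le i\le m-2$, and $\tick$. The \emph{index} of
$\res_i$ and $\adv_i$ is $i$, and the index of $\tick$ is $m$. Every letter
determines a relation $R$ on tokens and a placement $f$:
\[
\begin{array}{llll}
\text{command}&\text{requirement}&R&f\\ \hline
\res_i,\ i\le m-2&&\{(x,y)\mid x\le y,\ x\le i\}&f^{\,\mathrm{res}}_{i,j_i}\\[2pt]
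\res_{m-1}&&\{(x,y)\mid x\le y,\ x\le m-1\}&f_1\\[2pt]
\adv_i&j_i<h-1&\{(x,y)\mid x\le y\}\cup\{(m,i+1)\}&f^{\,\mathrm{adv}}_{i,j_i}\\[2pt]
\tick&g=f_u,\ u<M&\{(x,y)\mid x\le y\}&f_{u+1}
\end{array}
\]
A command whose requirement fails is executed, and from now on regarded, as $\res_1$.
The letter has a transition from $g(x)$ to $f(y)$ for every $(x,y)\in R$, and a
transition to $\bot$ from every state outside the image of $g$, including $\bot$. We
call $f$ the \emph{current placement} after the letter. Initially the current
placement is $f_1$, and the initial states are its image.

\begin{lemma}\label{lem:realizable}
Player~0 wins this synthesis game.
\end{lemma}

\begin{proof}
She always announces the current placement as $g$. As $j_i$ she announces the number
of commands $\adv_i$ since the last $\res_i$, or since the beginning. Then $\bot$ is
never reached, and every infinite run is a sequence of tokens linked by the relations
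$R$.

Let $i$ be the least index that occurs infinitely often, and consider a suffix of the
play without smaller indices. There are fewer than $M$ consecutive ticks, so $i<m$.
There are at most $h-1$ commands $\adv_i$ in a row without $\res_i$, so $\res_i$
occurs infinitely often. In the suffix no pair of $R$ leads from a token above $i$ to
a token at most $i$, and $\res_i$ ends all runs at tokens above $i$. So an infinite
run stays at tokens at most $i$. There it cannot decrease, and it is eventually at one
fixed token $x\le i$.

From then on the run sees only priority $2h$, unless $x=i\le m-2$ and the command has
index $i$. In that case an odd priority has the form $2(h-j)+1$ and is caused by
$\res_i$ with $j_i=j\ge1$. Since the previous $\res_i$, there has been a command
$\adv_i$ with $j_i=j-1$, at which the run has seen the priority $2(h-j)$. So the run is
not rejecting.
\end{proof}

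Fix an arbitrary winning strategy for Player~0. In every consistent play, the
announced placement $g$ has the same image as the current one, and every state in this
image is reached by a run. This follows by induction: a reached state outside the
image of $g$ would lead to $\bot$, and every $R$ contains all pairs $(1,y)$. We say
that Player~0 \emph{lies} if $g$ differs from the current placement $f$. Then both are
counting placements. The \emph{depth} of the lie is the least $x$ with
$g(x)\neq f(x)$. We have $g(x)=f(y)$ for some $y$ with $x<y\le m-1$. In particular,
$x\le m-2$.

Player~1 maintains digits $k_1,\dots,k_{m-2}$, which are initially zero. The command
$\res_i$ sets $k_i$ to zero, and $\adv_i$ increments it. He starts with $\res_1$ and
then obeys the following rules.
\begin{enumerate}
\item[(a)] If the previous command had index $i\le m-2$, he plays $\res_{i+1}$.
\end{enumerate}
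Otherwise the current placement is some $f_u$.
\begin{enumerate}
\item[(b)] If Player~0 lies with depth $x$, he plays $\res_x$.
\item[(c)] If she does not lie and $u<M$, he plays $\tick$.
\item[(d)] If she does not lie and $u=M$, he takes the largest $i$ with $k_i<h-1$. He
plays $\adv_i$ if $j_i\le k_i$, and $\res_i$ otherwise. If there is no such $i$, he
\emph{stops}.
\end{enumerate}

\begin{lemma}\label{lem:stops}
Player~1 stops after finitely many rounds.
\end{lemma}

\begin{proof}
Suppose not, and let $i$ be the least index that occurs infinitely often. As in the
previous proof, $i<m$ and $\res_i$ occurs infinitely often. Consider only rounds so
late that no smaller index occurs in them or in the preceding round. In these rounds,
no lie has depth less than $i$, and every $\res_i$ is caused by rule~(b) or~(d). In
particular, $i\le m-2$. Let $g_t$ be the placement announced in round $t$. For
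consecutive rounds $t<t'$ with command $\res_i$, we construct a path of the automaton
from $g_t(i)$ to $g_{t'}(i)$ that reads the letters of the rounds $t,\dots,t'-1$. All
lies strictly between $t$ and $t'$ have depth greater than $i$.

First, let round $t'$ be an instance of~(b). Then $g_{t'}(i)$ is the current state of
a token above $i$. In round $t$ we move from token $i$ to token $i+1$, which visits
$p_1$. Round $t+1$ is an instance of~(a) and contains no lie. In each of the rounds
$t+1,\dots,t'-1$, the announced state of token $i+1$ is the current state of a token
above $i$, and $R$ contains $(i+1,y)$ for all $y>i$. By induction, after each of these
rounds the current states of all tokens above $i$ are reachable from that visit to
$p_1$. So there is a path to $g_{t'}(i)$ that sees priority $1$.

Second, let round $t'$ be an instance of~(d). Then we follow token $i$, which is
announced correctly in the rounds $t+1,\dots,t'$. Let $\kappa$ be the value of $k_i$
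at the beginning of round $t'$. Every $\adv_i$ between $t$ and $t'$ was played with
$j_i\le\kappa-1$. So all even priorities on this path are at least $2(h-\kappa)$. In
round $t'$ we have $j_i\ge\kappa+1$. So this round puts token $i$ on a state of odd
priority at most $2(h-\kappa)-1$.

These paths extend a finite run to an infinite one. If the first case occurs
infinitely often, then this run sees priority $1$ infinitely often. Otherwise it
eventually follows token $i$, and each of its even priorities is followed by a smaller
odd one. In both cases the run is rejecting, which is impossible against a winning
strategy.
\end{proof}

\begin{lemma}\label{lem:value}
When Player~1 stops, some run has visited $p_1$ at least $h^{m-2}\cdot M$ times.
\end{lemma}

\begin{proof}
Let $\val(x)$ be the largest number of transitions into $p_1$ on a run that ends in
the current state of token $x$. Put $w_i=h^{m-2-i}M$ and $S_y=\sum_{i\le y}k_iw_i$, so
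that $S_0=0$. We show that the following holds after every round.
\begin{itemize}
\item If the command had index $i\le m-2$, then $\val(y+1)\ge S_y$ for $0\le y\le i$.
\item Otherwise $\val(y+1)\ge S_y$ for $0\le y\le m-2$, and
$\val(m)\ge S_{m-2}+u$, where $f_u$ is the current placement.
\end{itemize}
This is trivial after the first round. A tick preserves the bounds and adds a visit to
$p_1$ for token $m$.

Consider $\res_i$. Before it, we have $\val(y+1)\ge S_y$ for $y\le i-1$. The tokens
below $i$ are announced correctly. The announced state of token $i$ is its current
state or, under rule~(b), the current state of a token $y$ with $i<y\le m-1$. In the
latter case $\val(y)\ge S_{y-1}\ge S_{i-1}$. So the bounds for the tokens up to $i$
are preserved, and afterwards $\val(i+1)\ge S_{i-1}+1$. This is sufficient, because
$S_i=S_{i-1}$ after the round if $i\le m-2$, and $u=1$ if $i=m-1$.

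Before $\adv_i$, we have $u=M$ and $k_{i'}=h-1$ for all $i'>i$. Hence
\[
\val(m)\;\ge\;S_i+(h-1)\sum_{i'>i}w_{i'}+M\;=\;S_i+w_i ,
\]
which is the new value of $S_i$. The pair $(m,i+1)$ passes it to token $i+1$, and the
tokens up to $i$ retain their bounds.

When Player~1 stops, all digits equal $h-1$ and $u=M$. So $\val(m)\ge h^{m-2}M$.
\end{proof}

Priority $0$ does not occur, so the run in Lemma~\ref{lem:value} has
$\Sc_1\ge(m-1)!\cdot h^{m-2}$. As every $K$-bounded strategy is winning, this proves
Theorem~\ref{thm:lower}. The order of the moves within a round is not essential: if
Player~1 moves first, we take functions from outputs to commands as inputs. Combining
both theorems gives our main result.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item For state-based co-B\"uchi automata with $n\ge5$ states, the least complete
bound lies between $(n-3)!$ and $5\cdot9^n\cdot n!$.
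\item We have $K(n,h)=(\Theta(nh))^n$, uniformly for $1\le h\le n/\log n$.
\item We have $K(n,h)=2^{\Theta(n\log n)}$, uniformly for all $h\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is the case $h=1$ of the two theorems. For $h\le n/\log n$ we have
$h^h\le2^n$ and $(nh)^{2h+2}\le2^{4n}n^4$. So both bounds are within a factor
$2^{O(n)}$ of $n!\cdot h^n$, which gives the second statement. A state-based automaton
uses at most $n$ odd priorities. Renumbering them changes neither the language nor the
scores, so we may assume $h\le n$ in the upper bound. Together with the first
statement, this gives the third.
\end{proof}

\section{Safety Games, Ranks, and Alternation}

In this section, we apply our bounds to three Safraless constructions. The first is
the reduction to safety games. A deterministic automaton can check whether all scores
are at most $K$. For every reachable state and every odd priority, it stores the
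largest score of a run ending in that state. Theorem~\ref{thm:upper} says that this
automaton provides a safety reduction in the sense of Neider, Rabinovich, and
Zimmermann~\cite{NRZ12}: Player~0 wins $\game$ if and only if she wins the safety game
on the product. For synthesis games with state-based automata, each counter now needs
$O(n\log n)$ bits instead of $O(nh\log n)$. By Theorem~\ref{thm:lower}, this cannot be
reduced by more than a constant factor.

Next, we consider ranks. Fix a state-based co-B\"uchi automaton and a strategy for
Player~0 in its synthesis game. The \emph{run graph} has a vertex $(w,q)$ for every
finite sequence $w$ of rounds consistent with the strategy and every state $q$ reached
on $w$. Its edges are given by the transitions. An \emph{odd $k$-ranking} maps the
vertices to $\{0,\dots,k\}$ such that ranks do not increase along edges, rejecting
vertices have even ranks, and every infinite path is eventually at an odd rank. The
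procedure of~\cite{KV05} searches for a strategy with such a ranking. On a single word,
$k=2n$ suffices~\cite{KV01}. Let $R(n)$ be the least $k$ such that Player~0 has a
strategy with an odd $k$-ranking whenever she wins and the automaton has $n$ states.

\begin{corollary}
For $n\ge6$ we have $(n-4)!\le R(n)\le10\cdot9^n\cdot n!+2$.
\end{corollary}

\begin{proof}
Take a $K$-bounded strategy. For a vertex of its run graph, let $\nu\le K+1$ be the
largest number of rejecting vertices on a path that starts there. Assign the rank
$2\nu$ if the vertex is rejecting, and $2\nu+1$ otherwise. Ranks do not increase, and
they decrease along every edge that leaves a rejecting vertex. So this is an odd
$(2K+2)$-ranking, and Theorem~\ref{thm:upper} gives the upper bound.

For the lower bound, take the automaton from Theorem~\ref{thm:lower} with $h=1$ and
$n-1$ states. Add an input $\mathsf{wait}$ and a non-rejecting state $p'$. On
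$\mathsf{wait}$, the state $p_1$ moves to $p'$ and all other states loop. On the old
letters, $p'$ has the same outgoing transitions as $p_1$. Player~0 still wins, by
ignoring the waiting rounds.

Let $\sigma$ be a strategy with an odd $k$-ranking; such a strategy is winning. If
Player~1 waits forever, then each of the finitely many current runs continues in a
unique way and eventually has an odd rank. We obtain a winning strategy for the
original game by simulating $\sigma$ and inserting, before each round, waiting rounds
until all current ranks are odd. By Theorem~\ref{thm:lower}, some run against this
strategy has $(n-4)!$ rejecting visits. In the run graph of $\sigma$ these visits have
even ranks and are separated by vertices of odd rank. So their ranks are pairwise
distinct and positive, and $k\ge(n-4)!$.
\end{proof}

Finally, consider an alternating parity tree automaton with $n$ states $Q$, priorities
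on states, a finite set $D$ of directions, and a transition function $\delta$ that maps
a state and a letter to a positive Boolean formula over $D\times Q$. Scores are defined
along the branches of a run.

\begin{corollary}
If such an automaton accepts some tree, then it has an accepting run on a regular tree
in which all scores are at most $2^{O(n\log n)}$. The constant is independent of the
alphabet, the directions, and the priorities.
\end{corollary}

\begin{proof}
Consider the synthesis game in which Player~0 picks a letter $a$ and a map
$\eta\colon Q\to2^{D\times Q}$, and Player~1 picks a direction $d$. If $\eta(q)$
satisfies $\delta(q,a)$, the universal automaton moves from $q$ to every $q'$ with
$(d,q')\in\eta(q)$. Otherwise it moves to a sink of odd priority. A winning strategy
describes a tree together with an accepting run whose choices depend only on the
current node and state. By positional determinacy of parity games~\cite{EJ91}, every
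accepted tree has such a run. So Player~0 wins, and we apply Theorem~\ref{thm:upper}
with $n+1$ states and at most $n+1$ odd priorities. The resulting strategy is
finite-state and hence describes a regular tree.
\end{proof}

\section{Conclusion}

We have determined the counter bound that makes Safraless synthesis complete. It is
$n!$ up to exponential factors for co-B\"uchi automata, it is $(\Theta(nh))^n$ for
$h\le n/\log n$ odd priorities, and it is $2^{\Theta(n\log n)}$ in general. It is thus
much smaller than the deterministic parity automata from which all earlier bounds were
derived. This is a statement about completeness only. It does not make the safety game
smaller than the game obtained by determinization.

Three questions remain open. First, we have not determined the base of the exponential
factor; for co-B\"uchi automata, it lies between $1$ and $9$. Second, for
$h>n/\log n$ our results only place $K(n,h)$ between $n^{(2-o(1))n}$ and
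$n^{(3+o(1))n}$. The factor $h^h$ in the upper bound comes from the list positions of
ancestors that have a single child, and we do not know whether it is necessary. Third,
the alphabet in Theorem~\ref{thm:lower} grows with $n$, and we do not know whether the
same lower bound holds over a fixed alphabet.

\end{document}
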